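# When can FCFS be stochastically improved? An exact criterion, attained with the optimal tail constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a light-tailed M/G/1 queue in which the scheduler sees a label for each job, such as its type or its size. Van Houdt computed the asymptotic tail improvement of Nudge-$K$ over First-Come First-Served (FCFS). He observed numerically that the improvement sometimes holds at every response-time threshold. We prove a necessary and sufficient condition for some non-preemptive policy to improve on FCFS at every threshold. Under this condition, one policy does so and also has the smallest possible tail constant. The same holds with FCFS replaced by Nudge-$K$, Nudge\*$(M)$ or CounterBoost, with any parameters. We also show that these policies, and the tail-optimal policy $\gamma$-Boost, can fail to improve on FCFS when the condition holds.

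## 1. Model and previous results

Jobs arrive at a unit-speed server as a Poisson process of rate $\lambda$ on $\mathbb R$. Job $j$ has arrival time $A_j$, a label $L_j$ in a standard Borel space, and size $S_j>0$. The pairs $(L_j,S_j)$ are i.i.d. copies of $(L,S)$, independent of the arrival times. We assume that for some $\gamma,\varepsilon_0>0$,
$$\lambda(\mathbb E e^{\gamma S}-1)=\gamma,\qquad \mathbb E e^{(\gamma+\varepsilon_0)S}<\infty. \tag{1}$$
This implies $\rho=\lambda\mathbb ES<1$. It holds at every load $\rho<1$ for class-I size distributions, which include all phase-type and all bounded distributions.

A *policy* is a non-preemptive scheduling rule whose schedule is jointly stationary with the input. It may use the arrival times and labels of jobs that have arrived, the sizes of completed jobs, and independent randomness. It may idle. In particular, a job's size and waiting time are conditionally independent given its label.

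Let $T_\pi$ be the response time under $\pi$ of a typical job, which we take to be job $0$ arriving at time $0$. Write $F$ for FCFS and $W_j$ for the FCFS waiting time of job $j$. It is classical that $\mathbb P(T_F>t)\sim C_Fe^{-\gamma t}$. The asymptotic tail improvement ratio is
$$\operatorname{ATIR}(\pi)=1-\limsup_{t\to\infty}\frac{\mathbb P(T_\pi>t)}{\mathbb P(T_F>t)}.$$

Define
$$M_\ell(\theta)=\mathbb E[e^{\theta S}\mid L=\ell],\qquad e_\theta(z)=\int_0^ze^{\theta y}\,dy,\qquad m_\ell(\theta)=\mathbb E[e_\theta(S)\mid L=\ell].$$
Thus $m_\ell(0)=\mathbb E[S\mid L=\ell]$, and $m_\ell(\theta)=(M_\ell(\theta)-1)/\theta$ for $\theta>0$. For $0<\theta\le\gamma$ put
$$R_\theta(\ell)=\frac{M_\ell(\theta)}{M_\ell(\theta)-1},\qquad b_\theta(\ell)=\frac1\theta\log R_\theta(\ell),\qquad b=b_\gamma .$$
Finally, let
$$C^*=C_F\,\frac{\gamma}{\lambda+\gamma}\exp\Big(\lambda\,\mathbb E\big[(M_L(\gamma)-1)\,b(L)\big]\Big),\qquad \operatorname{ATIR}^*=1-\frac{C^*}{C_F}. \tag{2}$$

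**Previous asymptotic results.**

- Van Houdt [1] computed the ATIR of Nudge-$K$, and the best $K$, for two phase-type job types.
- Charlet and Van Houdt improved on this with Nudge\*$(M)$ [3] and, for several types, $\gamma$-CounterBoost [4]. Each is optimal within a large family of policies that use only types and arrival order.
- Yu and Scully [5] introduced $\gamma$-Boost, which serves jobs in increasing order of $A_j-b(L_j)$. Its tail constant is $C^*$. They proved this optimal among all policies when sizes are known, and among Boost policies for general labels.
- Harlev, Yu and Scully [6] proved tail optimality of a Gittins-type policy in a Markov model of jobs with unknown sizes.

**Previous results for all thresholds.** Grosof, Yang, Scully and Harchol-Balter [2] proved that a suitably tuned Nudge policy has a smaller tail than FCFS at every $t>0$. Their existence theorem assumes known sizes and a continuous class-I distribution whose support reaches down to $0$. The tail constant of Nudge is not optimal. The stochastic improvements reported in [1, 3, 5] are numerical.

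To my knowledge, two questions have remained open. Which label information permits a stochastic improvement of FCFS? Is such an improvement compatible with the optimal tail constant? We answer both.

## 2. New results

**Definition.** An exponent $\theta\ge0$ is *neutral* if $m_L(\theta)$ is almost surely equal to a finite constant.

For two types, $0$ is neutral when the two mean sizes agree, and $\theta>0$ is neutral when the two moment generating functions agree at $\theta$.

Next we describe the policies that we improve upon. Fix an integer $r\ge0$ and a label set $\Lambda$ with $\mathbb P(L\in\Lambda)>0$. There is a *cut* after job $j$ if jobs $j-r+1,\dots,j$ all have labels in $\Lambda$. If $r=0$, there is a cut after every job.

**Definition.** A non-idling policy $\beta$ is *local* if the following hold for some such $r$ and $\Lambda$.

- **(L1)** All jobs before a cut are served before all jobs after it.
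- **(L2)** If all jobs between two consecutive cuts have arrived when the first of them starts service, their service order is a fixed function of their label sequence.
- **(L3)** The response time of job $j$ is at most $W_j+Y_j$, where $Y_j$ is a fixed function of $(L_k,S_k)_{k\ge j}$ with $\mathbb Ee^{\gamma Y_j}<\infty$.

We put $t_\beta=(r+1)\operatorname{ess\,inf}(S\mid L\in\Lambda)$.

The following policies are local.

- **FCFS.** Take $r=0$, $\Lambda$ the set of all labels, and $Y_j=S_j$. Then $t_F=s_{\min}:=\operatorname{ess\,inf}S$.
- **Nudge-$K$, $1\le K\le\infty$.** A type-1 job passes up to $K$ waiting type-2 jobs that arrived since the previous type-1 job. Take $r=1$ and $\Lambda=\{1\}$. Let $Y_j$ be $S_j$ plus the size of the next type-1 job.
- **CounterBoost with finitely many types**, which includes Nudge\*$(M)$. Jobs are served in increasing order of $j-\nu(L_j)$, for some function $\nu$. Take $\Lambda$ to be a type maximizing $\nu$, an integer $r\ge\max\nu-\min\nu$, and $Y_j=S_j+\dots+S_{j+r}$.

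**Theorem 1.** Suppose that no $\theta\in[0,\gamma]$ is neutral. For every local policy $\beta$ there is a non-idling policy $\pi$ such that:

**(a)** $\mathbb P(T_\pi>t)\le\mathbb P(T_\beta>t)$ for all $t$, with strict inequality for all $t>t_\beta$;

**(b)** $\mathbb P(T_\pi>t)\sim C^*e^{-\gamma t}$, and $\operatorname{ATIR}(\pi)=\operatorname{ATIR}^*>\operatorname{ATIR}(\beta)$.

**Theorem 2.**

**(a)** Every policy has $\operatorname{ATIR}(\pi)\le\operatorname{ATIR}^*$.

**(b)** Suppose that some $\theta\in[0,\gamma]$ is neutral. If a policy satisfies $\mathbb P(T_\pi>t)\le\mathbb P(T_F>t)$ for all $t$, then equality holds for all $t$.

Taking $\beta=F$ gives a dichotomy.

**Corollary 3.** FCFS can be stochastically improved if and only if $[0,\gamma]$ contains no neutral exponent. In that case a single policy improves on FCFS strictly at every $t>s_{\min}$ and has the largest possible ATIR.

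In the phase-type model of [1] we have $t_\beta=0$. So under the criterion, for every $K$, some policy beats Nudge-$K$ at every $t>0$ and has the optimal ATIR. Section 8 gives further consequences and shows that $\gamma$-Boost does not have the property in Corollary 3 in general.

The main new results are Theorems 1 and 2(b). The constant $C^*$ is due to [5]. Its optimality among all policies with type information is listed as unproved in [4]; Theorem 2(a) proves it for non-preemptive policies. Our policy is randomized, uses arrival times, and depends on the input distribution. We do not optimize the size of its gain at finite $t$.

**Method and credit.** We rearrange jobs inside time windows, so that the change in the tail is an exact convolution with the workload density. Swaps made at workload $v$ are tuned to an exponent that drifts slowly from $0$ to $\gamma$ as $v$ grows. Swaps that ignore the labels repair the remaining bounded range of thresholds. Sorting longer windows at higher workloads then gives the optimal constant.

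The sorting index and the busy-period relaxation of Section 7 come from [5]. The normalized workload density was used in [2]. The smoothing in Section 5 is related in spirit to work on stochastic dominance under independent noise [7, 8].

## 3. Preliminaries

Let $V$ have the stationary workload distribution, which is also the law of $W_0$.

**Lemma 4.** On $(0,\infty)$, $V$ has a density $f$ that is bounded away from $0$ on bounded intervals. There is a constant $c>0$ such that
$$g(v):=\frac{e^{\gamma v}f(v)}{\gamma c}\longrightarrow1\qquad(v\to\infty).$$

*Proof.* Let $\phi(x)=\lambda\mathbb P(S>x)\mathbf 1_{x\ge0}$. The Pollaczek–Khinchine formula gives $f=(1-\rho)\sum_{n\ge1}\phi^{*n}$. Since $\phi$ is bounded below by a positive constant on some interval $[0,x_0]$, the first claim follows.

By (1), $\tilde\phi(x)=e^{\gamma x}\phi(x)$ is a probability density. It is almost everywhere continuous and $O(e^{-\varepsilon_0x})$, hence directly Riemann integrable with finite mean. The function $\tilde f(v)=e^{\gamma v}f(v)$ solves $\tilde f=(1-\rho)\tilde\phi+\tilde\phi*\tilde f$. By the key renewal theorem [9], it has a finite positive limit. ∎

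For fixed $B$, the function $e^{\gamma x}\mathbb P(V>x,V\ge B)$ is therefore bounded on $\mathbb R$ and tends to $c$ as $x\to\infty$. Let a variable $Z$ and an event $\mathcal E$ be jointly independent of $V$, with $\mathbb E[e^{\gamma Z};\mathcal E]<\infty$. Dominated convergence gives
$$e^{\gamma t}\,\mathbb P(V+Z>t,\ V\ge B,\ \mathcal E)\to c\,\mathbb E[e^{\gamma Z};\mathcal E]. \tag{3}$$
In particular, $C_F=c(\lambda+\gamma)/\lambda$. Lemma 4 also gives
$$(\gamma-\theta)\,\mathbb E[e^{\theta V};V\ge B]\to\gamma c\qquad(\theta\uparrow\gamma). \tag{4}$$

Seen from job $0$, the other jobs form a marked Poisson process. Define $\widetilde{\mathbb P}$ by multiplying the intensity of size-$s$ jobs by $e^{\gamma s}$ at negative times, leaving everything else unchanged. Let $X^-(u)$ be the work arriving in $[-u,0)$. By (1), for the input on $[-u,\infty)$,
$$\frac{d\widetilde{\mathbb P}}{d\mathbb P}=e^{\gamma(X^-(u)-u)}. \tag{5}$$

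*Boost order* means increasing order of $A_j-b(L_j)$. Let $N^+$ be the total size of the later arrivals that precede job $0$ in boost order. Let $N^-$ be the total size of the earlier arrivals that follow it.

**Lemma 5.** We have $\widetilde{\mathbb E}e^{\gamma(S_0+N^+)}<\infty$ and $c\,\widetilde{\mathbb E}e^{\gamma(S_0+N^+-N^-)}=C^*$.

*Proof.* Condition on $L_0=\ell$. Then $S_0$, $N^+$ and $N^-$ are independent. The exponential formula for Poisson processes [10] gives
$$\widetilde{\mathbb E}[e^{\gamma N^+}\mid L_0=\ell]=\exp\big(\lambda\mathbb E[(M_L(\gamma)-1)(b(L)-b(\ell))^+]\big),$$
$$\widetilde{\mathbb E}[e^{-\gamma N^-}\mid L_0=\ell]=\exp\big(-\lambda\mathbb E[(M_L(\gamma)-1)(b(\ell)-b(L))^+]\big).$$
The first expression is at most $e^{\lambda/\gamma}$, because $b>0$ and $y\log(1+1/y)\le1$. This proves integrability.

By (1), the product of the two expressions is $e^{-\gamma b(\ell)}\exp(\lambda\mathbb E[(M_L(\gamma)-1)b(L)])$. Moreover,
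$$\mathbb E[M_L(\gamma)e^{-\gamma b(L)}]=\mathbb E[M_L(\gamma)-1]=\gamma/\lambda.$$
Comparing with (2) completes the proof. ∎

## 4. Rearranging jobs inside windows

In Sections 4–6, fix a local policy $\beta$ and assume that no $\theta\in[0,\gamma]$ is neutral.

**Cores.** Consider a window $I=[s,s+H)$. Its *workload* $V$ is the workload just before time $s$. This has the stationary law and is independent of the arrivals from time $s$ on. Let $u_j=A_j-s$ be the offset of a job of $I$, and let $X$ be the total size of the jobs of $I$.

Number these jobs $1,\dots,n$. A position $i\in\{r,\dots,n\}$ is an *internal cut* if jobs $i-r+1,\dots,i$ have labels in $\Lambda$. The *core* of $I$ consists of the jobs between the first and last internal cuts. It is empty if there are fewer than two internal cuts. The core of a subwindow is contained in the core of $I$.

Suppose $V\ge H$, and let $X_0$ be the total size of the jobs of $I$ before the core. By (L1), $\beta$ serves the core consecutively, starting at time $s+V+X_0\ge s+H$. By (L2), the order depends only on the labels in $I$.

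When the core starts, the window has ended and all jobs that arrived before $s$ are complete. So the scheduler knows $V$ and all offsets and labels in $I$. It can serve the core in any order based on these data, without affecting any other job. In any such order, core job $j$ has response time
$$V+Z_j,\qquad Z_j=X_j-u_j\in[-H,X], \tag{6}$$
where $X_j$ is the total size of the jobs of $I$ served up to and including $j$.

**Nested windows.** Let $h\in(0,1]$, to be chosen below, and let $H_n=2^nh$. Take $U_0$ uniform on $[0,h)$ and fair bits $\xi_0,\xi_1,\dots$, independent of each other and of the input. The grid
$$U_0+h\sum_{i<n}2^i\xi_i+H_n\mathbb Z$$
divides time into *level-$n$ windows*. Each level-$n$ window is the union of two level-$(n-1)$ windows, and the joint law of the grids is translation invariant. Each window also carries an independent uniform random variable, its *coin*, used for randomization.

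Starting from $\pi_{-1}=\beta$, we obtain $\pi_n$ from $\pi_{n-1}$ by choosing a new order for the cores of some level-$n$ windows with $V\ge H_n$. This can be done online, because a core starts no later than the smaller cores inside it. Put
$$G_n(t)=\mathbb P(T_{\pi_{n-1}}>t)-\mathbb P(T_{\pi_n}>t).$$
A level-$n$ window contains $\lambda H_n$ jobs on average. Stationarity and (6) therefore give
$$G_n(t)=\frac1{\lambda H_n}\int_{H_n}^\infty f(v)\,\mathbb E\sum_{j\in\text{core}}\big(\mathbf 1\{Z_j>t-v\}-\mathbf 1\{Z_j^{\rm new}>t-v\}\big)\,dv. \tag{7}$$
Here $Z_j$ and $Z_j^{\rm new}$ refer to the old and new orders used when $V=v$.

## 5. Level zero: a gain at every threshold

**Proposition 6.** There are $h\in(0,1]$, a policy $\pi_0$, and constants $c_0>0$ and $B_0>t_0>1$ such that:

1. $G_0(t)\ge0$ for all $t$, and $G_0(t)>0$ for $t>t_\beta$;
2. $G_0(t)\ge c_0e^{-\gamma t}$ for $t\ge t_0$;
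3. in a level-0 window with $V\ge B_0$, the order of the core depends only on the labels and the coin.

The proof combines two kinds of swap.

### 5.1 Blind swaps

A window has *pattern A* if it contains exactly $r+2$ jobs, all with labels in $\Lambda$. Its core consists of the last two jobs, which $\beta$ serves in arrival order. The *blind swap* exchanges them.

Condition on pattern A. Let $u'<u''$ be the offsets of the two jobs and $S',S''$ their sizes. The sizes are i.i.d. and independent of $(X_0,u',u'')$. For this swap, the expectation in (7) at $z=t-v$ is
$$\begin{aligned}k_A(z)&=\mathbb P(X_0+S'-u'>z)+\mathbb P(X_0+S'+S''-u''>z)\\&\quad-\mathbb P(X_0+S''-u''>z)-\mathbb P(X_0+S'+S''-u'>z)\\&=q(z)-\mathbb Eq(z-S''),\end{aligned}$$
where $q(z)=\mathbb P(X_0+S'-u''\le z<X_0+S'-u')$.

Let $a$ be the convolution of $q$ with $\mathbb P(S''>z)\mathbf 1_{z\ge0}$. A compactly supported Lipschitz function $\chi$ satisfies
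$$\chi(y)-\mathbb E\chi(y-S'')=\int_0^\infty\chi'(y-z)\,\mathbb P(S''>z)\,dz.$$
Hence
$$\chi*k_A=\chi'*a. \tag{8}$$

The function $a$ is nonnegative and vanishes below $-h$. Also $J_A:=\int e^{\gamma|z|}a(z)\,dz$ is finite, and
$$\Phi(t):=\int_{-\infty}^{t-h}a(z)\,dz>0\qquad\text{for }t>t_\beta. \tag{9}$$
Indeed, $X_0+S'-u''$ has essential infimum $t_\beta-h$, and $u'<u''$ almost surely. So $q$ has positive integral over $(-\infty,y)$ for every $y>t_\beta-h$. Since $\mathbb P(S''>z)>0$ for small $z\ge0$, the same is true of $a$.

### 5.2 Informed swaps

A window has *pattern B* if it contains exactly $3r+2$ jobs and all of them, except possibly jobs $r+1$ and $2r+2$, have labels in $\Lambda$. Positions $r$, $2r+1$ and $3r+2$ are then internal cuts. So the core has $2r+2$ jobs, and $\beta$ serves job $r+1$ before job $2r+2$.

Condition on pattern B. The marks $(L',S')$ and $(L'',S'')$ of these two jobs are independent copies of $(L,S)$. The law of $X$ does not depend on $h$.

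For $\theta\in[0,\gamma]$, the *$\theta$-swap* exchanges the service positions of the two jobs with probability
$$p_\theta=\min\{1,(m_{L'}(\theta)-m_{L''}(\theta))^+\}.$$
With $Z_j^{\rm new}$ referring to the exchanged order, its kernel is
$$k_\theta(z)=\mathbb E\Big[p_\theta\sum_{j\in\text{core}}\big(\mathbf 1\{Z_j>z\}-\mathbf 1\{Z_j^{\rm new}>z\}\big)\Big].$$
For each $z$, this is continuous in $\theta$. By (6),
$$|k_\theta(z)|\le\bar k(z):=(2r+2)\,\mathbb P(X>z)\mathbf 1_{z\ge-1},\qquad J:=\int e^{\gamma|z|}\bar k(z)\,dz<\infty.$$

**Lemma 7.** There are $h\in(0,1]$ and $\delta>0$ such that $\int e^{\theta z}k_\theta(z)\,dz\ge5\delta$ for all $\theta\in[0,\gamma]$.

*Proof.* The function $d(\theta)=\mathbb E[p_\theta(m_{L'}(\theta)-m_{L''}(\theta))]$ is continuous by dominated convergence. It is positive on $[0,\gamma]$ because no exponent there is neutral. Let $6\delta$ be its minimum on $[0,\gamma]$. This does not depend on $h$.

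The integral in the lemma equals
$$\mathbb E\Big[p_\theta\sum_j\big(e_\theta(Z_j)-e_\theta(Z_j^{\rm new})\big)\Big].$$
Replacing $Z_j,Z_j^{\rm new}$ by $X_j,X_j^{\rm new}$ changes it by at most $(4r+4)h\,\mathbb Ee^{\gamma X}$. Choose $h$ so that this is at most $\delta$.

Now condition on the labels and sum over service positions instead of jobs. Each partial sum of sizes is either unchanged by the swap, or changes from $\Sigma+S'$ to $\Sigma+S''$, where $\Sigma\ge0$ is a sum of sizes of other jobs. At least one partial sum is of the second kind.

Since $e_\theta(\Sigma+S')=e_\theta(\Sigma)+e^{\theta\Sigma}e_\theta(S')$, each such position contributes
$$p_\theta\,\mathbb E[e^{\theta\Sigma}\mid\text{labels}]\,\big(m_{L'}(\theta)-m_{L''}(\theta)\big)\ \ge\ p_\theta\big(m_{L'}(\theta)-m_{L''}(\theta)\big)\ \ge\ 0.$$
So the integral is at least $d(\theta)-\delta\ge5\delta$. ∎

Fix this $h$ and $\delta$. Choose $v_1>t_\beta+2$, $z_0>0$ and $\eta>0$ such that
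$$J\sup_{v\ge v_1}|g(v)-1|\le\delta,\qquad\int_{z_0}^\infty e^{\gamma z}\bar k(z)\,dz\le\delta, \tag{10}$$
$$\int\sup\big|e^{\theta_1z}k_{\theta_2}(z)-e^{\theta z}k_\theta(z)\big|\,dz\le\delta. \tag{11}$$
The supremum in (11) is over $\theta,\theta_1,\theta_2\in[0,\gamma]$ with $|\theta_i-\theta|\le\eta|z|$ for $i=1,2$. Such an $\eta$ exists by dominated convergence. Indeed, the integrand is at most $2e^{\gamma|z|}\bar k(z)$, and for each $z$ it tends to $0$ with $\eta$ by uniform continuity.

Let $v_3>v_1+z_0$ be a parameter, to be fixed in §5.3. Define
$$\vartheta(v)=\min\{\gamma,\eta(v-v_3)^+\},\qquad\psi(v)=\exp\Big(-\int_{-\infty}^v\vartheta(y)\,dy\Big),$$
$$\Gamma_B(t)=\int_{v_1}^\infty g(v)\,\psi(v)\,k_{\vartheta(v)}(t-v)\,dv.$$
Note that $e^{-\gamma(v-v_3)^+}\le\psi(v)\le1$. We claim that, **for every choice of $v_3$**,
$$\Gamma_B(t)=0\ \ (t<v_1-1),\qquad|\Gamma_B(t)|\le J+\delta\ \ (\text{all }t),\qquad\Gamma_B(t)\ge2\delta\psi(t)\ \ (t\ge v_1+z_0). \tag{12}$$

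The first two statements follow from $|k_\theta|\le\bar k$ and (10). For the third, write $\psi(t-z)/\psi(t)=e^{\theta_1z}$, where $\theta_1=\theta_1(t,z)$ is the average of $\vartheta$ between $t-z$ and $t$. Then
$$\frac{\Gamma_B(t)}{\psi(t)}=\int_{-\infty}^{t-v_1}g(t-z)\,e^{\theta_1z}\,k_{\vartheta(t-z)}(z)\,dz.$$
Both $\theta_1$ and $\vartheta(t-z)$ lie in $[0,\gamma]$ and within $\eta|z|$ of $\vartheta(t)$.

Make three changes in turn: replace $g$ by $1$, extend the integral to $\mathbb R$, and replace both $\theta_1$ and $\vartheta(t-z)$ by $\vartheta(t)$. By (10) and (11), each changes the value by at most $\delta$. The resulting integral is at least $5\delta$ by Lemma 7. This proves (12).

### 5.3 Combining the swaps

By (9), we can choose $\kappa>0$ with $\kappa\Phi(v_1-1)=J+2\delta$. Put $v_2=v_1+z_0+1$. Define a continuous tent function $\chi$ as follows:

- it is $0$ on $(-\infty,h]$;
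- it has slope $\kappa$ on $[h,v_2]$;
- it then has slope $-\delta/J_A$ until it reaches $0$, and stays at $0$ afterwards.

**Let $v_3$ be the point where $\chi$ returns to $0$.** By (8),
$$\Gamma_A(t):=(\chi*k_A)(t)=\kappa\int_h^{v_2}a(t-v)\,dv-\frac\delta{J_A}\int_{v_2}^{v_3}a(t-v)\,dv.$$

If $t\le v_1+z_0$, then $a(t-v)=0$ for $v>v_2$, so $\Gamma_A(t)=\kappa\Phi(t)$. For every $t$,
$$\Gamma_A(t)\ge-\frac\delta{J_A}\int_{t-v_3}^\infty a(z)\,dz\ge-\delta e^{-\gamma(t-v_3)^+}\ge-\delta\psi(t).$$
Since $\Phi$ is nondecreasing, (12) now gives
$$\Gamma_A(t)+\Gamma_B(t)\ \begin{cases}=\kappa\Phi(t),&t<v_1-1,\\ \ge\delta,&v_1-1\le t\le v_1+z_0,\\ \ge\delta\psi(t)\ge\delta e^{-\gamma t},&t>v_1+z_0.\end{cases} \tag{13}$$

Let $P_A,P_B>0$ be the probabilities of the two patterns. Set
$$\alpha_A(v)=\frac{\varepsilon\,\chi(v)}{P_A\,f(v)},\qquad\alpha_B(v)=\frac{\varepsilon\,\psi(v)e^{\gamma v}}{P_B\,\gamma c}\,\mathbf 1_{v\ge v_1},$$
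with both equal to $0$ for $v<h$. The first function is bounded by Lemma 4. The second is bounded because $\psi(v)e^{\gamma v}$ is constant for $v\ge B_0:=v_3+\gamma/\eta$. Choose $\varepsilon>0$ so that both are at most $1/2$.

**The policy $\pi_0$.** In a level-0 window with workload $v$, use the coin to select one of three exclusive options:

- with probability $\alpha_A(v)$, make the blind swap if the window has pattern A;
- with probability $\alpha_B(v)$, make the $\vartheta(v)$-swap if the window has pattern B;
- otherwise, change nothing.

By (7), $G_0=\varepsilon(\Gamma_A+\Gamma_B)/(\lambda h)$. So (9) and (13) give statements 1 and 2 of Proposition 6, with $t_0=v_1-1$ and $c_0=\varepsilon\delta/(\lambda h)$.

For $v\ge B_0$ we have $\alpha_A(v)=0$ and $\vartheta(v)=\gamma$, and $\alpha_B(v)$ is constant. This gives statement 3. ∎

## 6. Higher levels: proof of Theorem 1

### 6.1 Construction

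For $n\ge1$ we will choose thresholds
$$B_n\ge2B_{n-1}+H_n.$$
In a level-$n$ window with workload $v$, the policy $\pi_n$ serves the core in boost order with probability
$$\varphi_n(v)=\min\{1,(v/B_n-1)^+\}.$$
Otherwise it follows $\pi_{n-1}$.

Suppose $v\ge B_n$. Then both halves of the window have workload at least $2B_{n-1}$, whatever the job sizes. For $n\ge2$, the policy $\pi_{n-1}$ therefore sorts the cores of both halves. For $n=1$, statement 3 of Proposition 6 applies to both halves.

In either case, the order of the whole core under $\pi_{n-1}$ depends only on offsets, labels and coins, and not on $v$. Hence the kernel
$$K_n(z)=\mathbb E\sum_{j\in\text{core}}\big(\mathbf 1\{Z_j>z\}-\mathbf 1\{Z_j^{\rm boost}>z\}\big)$$
depends on neither $v$ nor $B_n$. By (6), it vanishes below $-H_n$. Moreover,
$$\int e^{\gamma z}|K_n(z)|\,dz\le\gamma^{-1}\mathbb E[Ne^{\gamma X}]<\infty,$$
where $N$ is the number of jobs in the window. Formula (7) becomes
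$$e^{\gamma t}G_n(t)=\frac{\gamma c}{\lambda H_n}\int g(t-z)\,\varphi_n(t-z)\,e^{\gamma z}K_n(z)\,dz. \tag{14}$$

We claim that
$$\Delta_n:=\frac{\gamma c}{\lambda H_n}\int e^{\gamma z}K_n(z)\,dz=\frac{c}{\lambda H_n}\,\mathbb E\sum_{j\in\text{core}}\big(e^{\gamma Z_j}-e^{\gamma Z_j^{\rm boost}}\big)\ \ge\ 0.$$
Condition on offsets, labels and coins. Both orders are then fixed, and the sizes are independent. Write $M_i=M_{L_i}(\gamma)$. If $i$ is served immediately before $j$, exchanging them lowers the conditional expectation of $\sum e^{\gamma Z}$ by a positive multiple of
$$e^{-\gamma u_j}M_j(M_i-1)-e^{-\gamma u_i}M_i(M_j-1)=(M_i-1)(M_j-1)\big(e^{-\gamma(u_j-b(L_j))}-e^{-\gamma(u_i-b(L_i))}\big).$$
This is positive when $j$ precedes $i$ in boost order. Sorting by adjacent exchanges proves the claim.

Next,
$$|g(t-z)\varphi_n(t-z)-\varphi_n(t)|\le\sup_{v\ge B_n}|g(v)-1|+\min\{1,|z|/B_n\}.$$
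By (14), Lemma 4 and dominated convergence, we can choose $B_n$ so large that
$$\sup_t\big|e^{\gamma t}G_n(t)-\Delta_n\varphi_n(t)\big|\le c_02^{-n-1}. \tag{15}$$
Formula (14) also shows that $e^{\gamma t}G_n(t)\to\Delta_n$ as $t\to\infty$. Finally, it shows that $G_n(t)=0$ for $t<B_n-H_n$, and in particular for $t<t_0$.

**The policy $\pi$.** Apply the rules of all levels, with a higher level overriding the lower ones.

If the level-$n$ window containing job $j$ is sorted, then $W_j\ge B_n-H_n\ge2^nB_0$. So each job is affected by only finitely many levels. Thus $\pi$ is a well-defined, stationary, non-idling online policy. Almost surely, $T_\pi=T_{\pi_n}$ for all large $n$.

### 6.2 Stochastic improvement

It follows that
$$\mathbb P(T_\beta>t)-\mathbb P(T_\pi>t)=\sum_{n\ge0}G_n(t).$$
For $t<t_0$, the sum equals $G_0(t)$. For $t\ge t_0$, Proposition 6, (15) and $\Delta_n\ge0$ give
$$\mathbb P(T_\beta>t)-\mathbb P(T_\pi>t)\ge\Big(c_0-\sum_{n\ge1}c_02^{-n-1}\Big)e^{-\gamma t}=\frac{c_0}2e^{-\gamma t}. \tag{16}$$
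This proves Theorem 1(a).

### 6.3 The tail constant

Let $\underline C_n$ and $\overline C_n$ be the lower and upper limits of $e^{\gamma t}\mathbb P(T_{\pi_n}>t)$ as $t\to\infty$. We first show that both tend to $C^*$ as $n\to\infty$.

Fix $n\ge1$. The level-$n$ window containing job $0$ is $[-u,H_n-u)$, where $u=UH_n$ and $U$ is uniform on $(0,1)$ and independent of the input. Let $V$ be the workload of this window, and let $\mathcal E_n$ be the event that job $0$ lies in its core. Let $N_n^\pm$ be the parts of $N^\pm$ contributed by core jobs. There are three cases.

- If $V\ge2B_n$ and $\mathcal E_n$ occurs, the core is sorted. Hence
$$T_{\pi_n}=V+X^-(u)-u+S_0+N_n^+-N_n^-.$$
- If $V\ge2B_n$ and $\mathcal E_n$ fails, job $0$ is served as under $\beta$. By (L3),
$$T_{\pi_n}\le V+X^-(u)-u+Y_0.$$
- If $V<2B_n$, then $T_{\pi_n}\le2B_n+\max\{X,\,X^-(u)+Y_0\}$, according to whether or not job $0$ lies in a rearranged core. This bound has a finite exponential moment of order $\gamma$. So this case contributes $o(e^{-\gamma t})$ to the tail.

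By (3) and (5),
$$D_n\le\underline C_n\le\overline C_n\le D_n+c\,\widetilde{\mathbb E}[e^{\gamma Y_0};\mathcal E_n^c],\qquad D_n:=c\,\widetilde{\mathbb E}\big[e^{\gamma(S_0+N_n^+-N_n^-)};\mathcal E_n\big].$$

To evaluate these expectations, use the same $U$ for every $n$. Under $\widetilde{\mathbb P}$ there are almost surely infinitely many cuts in both directions, so the cores increase to the set of all jobs. Hence $\mathbf 1_{\mathcal E_n}\to1$ and $N_n^\pm\uparrow N^\pm$. By Lemma 5, (L3) and dominated convergence, $\underline C_n$ and $\overline C_n$ are finite and tend to $C^*$.

Since $0\le\overline C_n=\overline C_{n-1}-\Delta_n$, we have $\sum_n\Delta_n<\infty$. By (15),
$$\sup_te^{\gamma t}\big|\mathbb P(T_{\pi_n}>t)-\mathbb P(T_\pi>t)\big|\le\sum_{i>n}(\Delta_i+c_02^{-i-1})\longrightarrow0.$$
Therefore $e^{\gamma t}\mathbb P(T_\pi>t)\to C^*$. The strict inequality $\operatorname{ATIR}(\pi)>\operatorname{ATIR}(\beta)$ follows from (16). This proves Theorem 1(b). ∎

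## 7. Proof of Theorem 2

In this section, "busy period" always refers to FCFS. We use the following consequence of the cycle formula for stationary sequences. Suppose two nonnegative, jointly stationary job costs have ordered sums over every busy period. Then their expectations for a typical job are ordered in the same way.

### 7.1 A relaxation

Fix $\theta\in(0,\gamma)$. If job $j$ starts service at time $\sigma_j$, assign it the cost
$$w_j\,e^{\theta\sigma_j}(e^{\theta S_j}-1),\qquad w_j=R_\theta(L_j)e^{-\theta A_j}.$$
Size and waiting time are conditionally independent given the label, and $R_\theta(\ell)(M_\ell(\theta)-1)=M_\ell(\theta)$. So under any policy $\pi$, the expected cost of a typical job is $\mathbb Ee^{\theta T_\pi}$.

Suppose job $i$ starts at time $\tau$ and job $k$ follows immediately. Exchanging them lowers the total cost by
$$e^{\theta\tau}(e^{\theta S_i}-1)(e^{\theta S_k}-1)(w_k-w_i). \tag{17}$$

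Define the *relaxed schedule* as follows. It serves the jobs of each busy period consecutively from the start of that period, in increasing order of $A_j-b_\theta(L_j)$. This is decreasing order of $w_j$. It may serve a job before that job arrives. Let $\Psi(\theta)$ be the expected cost of a typical job in the relaxed schedule.

**Lemma 8.** Every policy satisfies $\mathbb Ee^{\theta T_\pi}\ge\Psi(\theta)$. Moreover, with $L'$ an independent copy of $L$,
$$\mathbb Ee^{\theta T_F}\le\Psi(\theta)+\frac\lambda\theta\,\mathbb E[e^{\theta V}]\;\mathbb E\big[M_L(\theta)M_{L'}(\theta)\,(R_\theta(L)-R_\theta(L'))^2\big]. \tag{18}$$

*Proof.* Any policy serves the jobs of a busy period in disjoint intervals after the start of that period. Closing the gaps does not increase their total cost. By (17), neither does sorting them afterwards. This proves the first claim.

For the second, turn the FCFS order into the relaxed order by insertion sort. When job $k$ is inserted, it passes exactly the earlier jobs $i$ of its busy period with $w_i<w_k$. Each exchanged pair finishes by the FCFS departure time $A_k+W_k+S_k$ of job $k$. By (17), inserting $k$ lowers the cost by at most
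$$e^{\theta(W_k+S_k)}\sum_{i<k}\big(R_\theta(L_k)-R_\theta(L_i)e^{\theta(A_k-A_i)}\big)^+.$$

Take $k=0$ and apply the Mecke formula [10] to the sum. Adding one earlier job of size $S'$ increases $W_0$ by at most $S'$. So the expectation is at most
$$\lambda\,\mathbb E[e^{\theta V}]\;\mathbb E\Big[M_L(\theta)M_{L'}(\theta)\int_0^\infty\big(R_\theta(L)-R_\theta(L')e^{\theta x}\big)^+dx\Big].$$
For $R>R'\ge1$,
$$\int_0^\infty(R-R'e^{\theta x})^+dx\le\frac{(R-R')\log(R/R')}\theta\le\frac{(R-R')^2}\theta.$$
For $R\le R'$ the integral is zero. This proves (18). ∎

### 7.2 Proof of Theorem 2(a)

Fix $H>0$ and let $V$ be the workload at time $-H$. Define $N^\pm_{\theta,H}$ like $N^\pm$, but with $b_\theta$ in place of $b$ and counting only arrivals in $(-H,H)$.

Suppose $V\ge2H$ and $b_\theta(L_0)<H$. Then all arrivals in $(-H,H)$ belong to the busy period of job $0$. Also, since $b_\theta>0$, every job that arrived before $-H$ precedes job $0$ in the relaxed schedule. So in that schedule, job $0$ starts no earlier than
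$$V+X^-(H)-H+N^+_{\theta,H}-N^-_{\theta,H}.$$
By independence,
$$\Psi(\theta)\ge\mathbb E[e^{\theta V};V\ge2H]\;\mathbb E\Big[M_{L_0}(\theta)\,e^{\theta(X^-(H)-H+N^+_{\theta,H}-N^-_{\theta,H})};\ b_\theta(L_0)<H\Big].$$

Let $\theta\uparrow\gamma$. Almost surely, $(-H,H)$ contains finitely many jobs and they have no ties in boost order. Hence $N^\pm_{\theta,H}\to N^\pm_{\gamma,H}$. On the event $b(L_0)<H$ we have $N^-_{\gamma,H}=N^-$. By (4), Fatou's lemma and (5),
$$\liminf_{\theta\uparrow\gamma}(\gamma-\theta)\Psi(\theta)\ge\gamma c\,\widetilde{\mathbb E}\big[e^{\gamma(S_0+N^+_{\gamma,H}-N^-)};\ b(L_0)<H\big].$$
As $H\to\infty$, the right side increases to $\gamma C^*$ by Lemma 5.

Now suppose $\limsup_te^{\gamma t}\mathbb P(T_\pi>t)=C<\infty$. Integrating the tail gives
$$\limsup_{\theta\uparrow\gamma}(\gamma-\theta)\,\mathbb Ee^{\theta T_\pi}\le\gamma C.$$
Lemma 8 then yields $C\ge C^*$, which is the claim. ∎

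### 7.3 Proof of Theorem 2(b)

Assume that $G(t):=\mathbb P(T_F>t)-\mathbb P(T_\pi>t)\ge0$ for all $t$. Since $G$ is right-continuous, it suffices to show that $\int_0^\infty G(t)\,dt\le0$.

**Case 1: $0$ is neutral.** Let $Q_j$ be the waiting time of job $j$ under $\pi$. For the jobs of one busy period, $\sum_j(S_j\sigma_j+S_j^2/2)$ is the integral of the time variable over their service intervals. FCFS minimizes this integral, because it serves these jobs without gaps from the start of the period.

Hence $\sum_jS_jQ_j\ge\sum_jS_jW_j$ on each busy period, and so $\mathbb E[S_0Q_0]\ge\mathbb E[S_0W_0]$. Since $\mathbb E[S\mid L]$ is constant, conditional independence gives $\mathbb EQ_0\ge\mathbb EW_0$. Therefore
$$\int_0^\infty G(t)\,dt=\mathbb ET_F-\mathbb ET_\pi\le0.$$

For the other two cases, Lemma 8 gives, for every $\theta\in(0,\gamma)$,
$$\begin{aligned}\int_0^\infty G(t)\,dt&\le\int_0^\infty e^{\theta t}G(t)\,dt=\frac{\mathbb Ee^{\theta T_F}-\mathbb Ee^{\theta T_\pi}}\theta\\&\le\frac\lambda{\theta^2}\,\mathbb E[e^{\theta V}]\;\mathbb E\big[M_L(\theta)M_{L'}(\theta)(R_\theta(L)-R_\theta(L'))^2\big].\end{aligned} \tag{19}$$

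**Case 2: some $\theta\in(0,\gamma)$ is neutral.** Then $R_\theta(L)$ is almost surely constant, so the right side of (19) is zero.

**Case 3: $\gamma$ is neutral.** By (1), $m_L(\gamma)=1/\lambda$ almost surely. For $0<\theta<\gamma$ we therefore have $M_L(\theta)\le1+\gamma/\lambda$ and
$$R_\theta(L)=1+\frac\lambda\theta\,y_L,\qquad y_L:=\frac{m_L(\gamma)}{m_L(\theta)}\ge1.$$

The function $m_\ell(\theta)=\int_0^\infty e^{\theta x}\,\mathbb P(S>x\mid L=\ell)\,dx$ is log-convex in $\theta$. Hence $y_L\le\zeta_L^{\,\tau}$, where
$$\zeta_L=\frac{m_L(\gamma+\varepsilon_0)}{m_L(\gamma)}\ge1,\qquad\tau=\frac{\gamma-\theta}{\varepsilon_0}.$$
By (1), $\mathbb E\zeta_L<\infty$. For $\tau\le1/2$, convexity in $\tau$ gives $\zeta_L^{\,\tau}-1\le2\tau(\zeta_L^{1/2}-1)$. Thus
$$\mathbb E(y_L-1)^2\le4\tau^2\,\mathbb E\zeta_L .$$

The last expectation in (19) is therefore $O((\gamma-\theta)^2)$. By (4), $\mathbb Ee^{\theta V}=O((\gamma-\theta)^{-1})$. So the right side of (19) tends to $0$ as $\theta\uparrow\gamma$. ∎

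## 8. Consequences

**Known sizes.** Let $L=S$, with $S$ not deterministic. Since $e_\theta$ is strictly increasing, no exponent is neutral. So for every non-deterministic class-I distribution and every load, one policy improves on FCFS at every $t>s_{\min}$ and has the optimal tail constant of [5]. Compared with the existence theorem of [2], this removes the assumptions of continuity and $s_{\min}=0$, and it makes the tail constant optimal.

**Two types.** Let the type sizes be $S^{(1)}$ and $S^{(2)}$. The criterion reads
$$\mathbb ES^{(1)}\ne\mathbb ES^{(2)}\qquad\text{and}\qquad M_1(\theta)\ne M_2(\theta)\ \text{ for all }0<\theta\le\gamma.$$
It holds at every load if $\mathbb ES^{(1)}<\mathbb ES^{(2)}$ and $S^{(1)}$ is below $S^{(2)}$ in the increasing convex order. Indeed, $e_\theta(x)-x$ is nondecreasing and convex on $[0,\infty)$, so
$$m_2(\theta)-m_1(\theta)\ge\mathbb ES^{(2)}-\mathbb ES^{(1)}>0.$$
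This covers any two distinct, stochastically ordered types. In particular, it covers the example in Figure 3 of [1], where none of the tested Nudge-$K$ policies stochastically improves FCFS.

**A sharp critical load.** Fix the law of $(L,S)$, with $S$ of class I, and vary $\lambda$. The rate $\gamma$ solves $\mathbb Ee_\gamma(S)=1/\lambda$, and the left side is strictly increasing in $\gamma$.

If there is no neutral exponent, FCFS can be stochastically improved at every load. Otherwise, by continuity, there is a smallest neutral exponent $\theta_0$. FCFS can then be stochastically improved exactly when
$$\lambda>1/\mathbb Ee_{\theta_0}(S).$$
If the conditional mean sizes are not all equal, then $\theta_0>0$, so this holds at all loads close to $1$. Under the same hypothesis on two types, [1] obtained a positive ATIR in heavy traffic.

For example, take two equally likely types. Let one be exponential with rate $1$ and the other Erlang-2 with phase rate $3/2$. Then $\theta_0=3/4$, $\mathbb Ee_{\theta_0}(S)=4$ and $\mathbb ES=7/6$. So FCFS can be stochastically improved if and only if $\rho>7/24$.

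Finally, the earlier policies do not provide the guarantee of Corollary 3, even in the model of [1].

**Proposition 9.** Let $S^{(1)}$ be Erlang-4 with mean $x_1$, and let $S^{(2)}$ be exponential with mean $x_2>x_1$. Suppose both types have positive probability. At every load, no $\theta\in[0,\gamma]$ is neutral. Nevertheless, Nudge-$K$ with $K\ge1$, Nudge\*$(M)$ with $M\ge1$, and $\gamma$-Boost all satisfy
$$\mathbb P(T>t)>\mathbb P(T_F>t)\qquad\text{for all sufficiently small }t>0.$$

*Proof.* The means differ. For $0<\theta\le\gamma<1/x_2$, Bernoulli's inequality gives
$$M_1(\theta)=(1-\theta x_1/4)^{-4}\le(1-\theta x_1)^{-1}<M_2(\theta).$$
So no exponent in $[0,\gamma]$ is neutral, and $b(1)>b(2)$.

Under each listed policy, a type-2 job never overtakes another job. It therefore starts no earlier than under FCFS.

Take $t$ small enough that $t/4<b(1)-b(2)$. Consider the event that:

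- job $0$ has type 2, with $t/4<W_0<t/2$ and $S_0\le t/2$;
- the next job arrives before time $t/4$, has type 1, and has size greater than $t$.

By Lemma 4, this event has probability at least a positive constant times $t^3$. On it, $T_F\le t$. Each listed policy lets the next job overtake job $0$, so $T>t$.

The type-2 contribution to $\mathbb P(T\le t)$ therefore falls by at least a constant times $t^3$. The type-1 contribution rises by at most $\mathbb P(S^{(1)}\le t)=O(t^4)$. For small $t$ the loss exceeds the gain. ∎
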